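# A short proof of the tight bound for online b-matching in (k,d)-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Schubert determined the optimal deterministic competitive ratio for online $b$-matching in $(k,d)$-graphs with $k\ge d$. We derive both the algorithm and the matching impossibility result from one identity about coin tosses. The proof covers vertex weights and unequal capacities directly. It uses no linear program and no binomial summation identity. We also give proofs of a few lines that the ratio increases strictly with the capacity and tends to 1.

## 1. Introduction

### The problem

Fix integers $k\ge1$ and $d\ge2$. A finite set of servers is known in advance. Server $s$ has an integer capacity $b_s\ge1$ and a weight $w_s\ge0$. Requests arrive one at a time, and each request $r$ reveals its set $N(r)$ of neighboring servers. The request must at once, and irrevocably, be assigned to one neighbor or discarded.

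The *load* $\ell_s$ is the number of requests assigned to $s$. It may not exceed $b_s$, and $s$ is *full* if $\ell_s=b_s$. The goal is to maximize $\sum_s w_s\ell_s$.

The input is a *$(k,d)$-graph*: each request has at most $d$ neighbors, and by the end each server $s$ has at least $kb_s$ neighbors. An algorithm is *$\rho$-competitive* if its value ALG is always at least $\rho$ times the offline optimum OPT. Write $b_{\min}=\min_s b_s$.

### The theorem

Let $X_n$ be the number of heads in $n$ independent tosses of a coin that shows heads with probability $1/d$. Define

$$c(b)=\frac1b\,\mathbb E\min(b,X_{kb}).$$

Since $b-\mathbb E\min(b,X_{kb})=\sum_{i=1}^b i\Pr[X_{kb}=b-i]$, we have

$$c(b)=1-\frac1b\left(\sum_{i=1}^b i\binom{kb}{b-i}\frac1{(d-1)^{b-i}}\right)\left(1-\frac1d\right)^{kb}.$$

This is the constant $c^*$ of Albers and Schubert [1].

**Theorem.**

**(a)** There is a deterministic online algorithm that, on every $(k,d)$-graph, achieves
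$$\mathrm{ALG}\ \ge\ \sum_s w_sb_s\,c(b_s)\ \ge\ c(b_{\min})\,\mathrm{OPT}.$$

**(b)** If $k\ge d$, no deterministic algorithm is better than $c(b)$-competitive on $(k,d)$-graphs with unit weights and all capacities equal to $b$. This remains true if the instance must also contain a prescribed finite collection of servers of other capacities.

**(c)** The function $c$ is nondecreasing, and it is strictly increasing if $k\ge2$. If $k\ge d$, then $0\le 1-c(b)\le \frac1{2\sqrt b}$, so $c(b)\to1$ as $b\to\infty$.

**(d)** The algorithm WeightedAssignment of [1], including its variants for unequal capacities and vertex weights, is $c(b_{\min})$-competitive.

Thus $c(b_{\min})$ is the optimal deterministic ratio whenever $k\ge d$. The statement contains Theorems 1–6 and Corollary 1 of the arXiv version of [1].

### Previous work

Naor and Wajc [6] introduced $(k,d)$-graphs. For unit capacities they obtained the ratio $c(1)=1-(1-1/d)^k$ and proved it optimal among deterministic algorithms for $k\ge d$. They gave both a primal-dual analysis and a potential-function analysis. They also showed that random assignment achieves this ratio in expectation.

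Albers and Schubert [1] settled general capacities. Theirs is the only proof of the deterministic theorem for general $b$ that I know of. It has three parts.

* The algorithm comes from a primal-dual analysis. A two-parameter recurrence for the dual variables is solved by two inductions involving alternating binomial sums.
* The impossibility result uses a recursive construction, whose value is found by solving another recurrence.
* Convergence and monotonicity are proved with Gauss hypergeometric functions, Stirling estimates, and a monotonicity theorem for quotients of polynomials.

Feng, Wu and Zhou [5] later showed that random assignment achieves the Albers–Schubert ratio in expectation. The connection between $c(b)$ and random assignment is therefore not new. A guarantee in expectation does not by itself give a deterministic algorithm or an impossibility result.

In other directions, randomized algorithms can beat $c(1)$ [4, 5], and Cohen and Peng [2] found the tight ratio for $k\le d$ when capacities are large.

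### What is new

The contribution is the proof. Parts (a) and (b) both follow from identity (1) below, which shows why the two bounds coincide. Part (c) needs only concavity and a variance bound. Part (d) is a check that WeightedAssignment is an instance of our rule. Beyond elementary probability, the only outside result used is Hall's marriage theorem.

The proof also gives three small improvements on [1].

* In (a), each server is credited with its own ratio $c(b_s)$ instead of the smallest one.
* Monotonicity is proved without assuming $k\ge d$.
* For uniform capacities, $O(dkb^2/\varepsilon)$ servers suffice to force a ratio of at most $c(b)+\varepsilon$. The construction in [1] has no error term but uses at least $d^{kb}$ servers.

The technique is the method of conditional expectations of Erdős and Selfridge [3]. Using the same potential to guide the opponent is what Spencer [7] calls antirandomization. For $b=1$, our potential is essentially an affine transform of the one in [6].

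## 2. The identity

The *state* of a server $s$ is the pair $(\ell_s,n_s)$, where $n_s$ is the number of neighbors it is still guaranteed to see. That is, $n_s=\max(0,kb_s-\delta_s)$, where $\delta_s$ counts the neighbors of $s$ processed so far.

For a server of capacity $b$ in state $(\ell,n)$, define its *forecast* $F$ and its *priority* $p$ by

$$F(\ell,n)=\mathbb E\min(b,\ell+X_n),\qquad 
p(\ell,n)=\begin{cases}\Pr[\ell+X_{n-1}<b]&\text{if }n\ge1,\\ 0&\text{if }n=0.\end{cases}$$

The forecast is the expected final load if each of the $n$ guaranteed requests were offered to the server independently with probability $1/d$. It starts at $F(0,kb)=b\,c(b)$ and ends at $F(\ell,0)=\ell$. A full server has priority $0$. The coins serve only to define these numbers, and no algorithm below tosses any.

**Lemma.** For $n\ge1$ and $I\in\{0,1\}$,

$$F(\ell+I,n-1)-F(\ell,n)=\Big(I-\frac1d\Big)\,p(\ell,n).\tag{1}$$

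*Proof.* Adding $1$ to an integer $x$ raises $\min(b,x)$ by $1$ if $x<b$, and by $0$ otherwise. Taking $x=\ell+X_{n-1}$ gives
$$F(\ell+I,n-1)=F(\ell,n-1)+I\,p(\ell,n).$$
Now $X_n$ is $X_{n-1}$ plus one more independent toss. Averaging the last equation over that toss gives
$$F(\ell,n)=F(\ell,n-1)+\tfrac1d\,p(\ell,n).$$
Subtract the second equation from the first. ∎

Write $F_s$ and $p_s$ for the current forecast and priority of $s$, computed with $b=b_s$.

## 3. The algorithm: proof of (a)

> **Rule.** Assign each request to a non-full neighbor $s$ that maximizes $w_sp_s$, breaking ties arbitrarily. If there is no non-full neighbor, discard the request.

We claim that $\Phi=\sum_s w_sF_s$ never decreases.

Consider a request $r$. Let $I_s=1$ if $s$ receives $r$, and $I_s=0$ otherwise. The forecast of each neighbor $s$ changes by at least $(I_s-1/d)\,p_s$. For $n_s\ge1$ this is (1). For $n_s=0$ it holds because $p_s=0$ and $F_s=\ell_s$ cannot decrease. All other forecasts are unchanged.

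If $r$ is discarded, all its neighbors are full and have priority $0$, so $\Delta\Phi\ge0$. Otherwise $r$ goes to some server $t$. Since full servers have priority $0$, the server $t$ maximizes $w_sp_s$ over all of $N(r)$. As $|N(r)|\le d$,

$$\Delta\Phi\ \ge\ w_tp_t-\frac1d\sum_{s\in N(r)}w_sp_s\ \ge\ 0 .$$

This proves the claim.

Initially $\Phi=\sum_s w_sb_s\,c(b_s)$. At the end every $n_s$ is $0$, so $\Phi=\mathrm{ALG}$. This gives the first inequality of (a). The second follows from $\mathrm{OPT}\le\sum_s w_sb_s$ and the monotonicity of $c$, which is proved independently in Section 5. ∎

## 4. The adversary: proof of (b)

Take $M$ servers of capacity $b$, and let $\Phi$ be the sum of their forecasts. Initially $\Phi=Mb\,c(b)$. Add the prescribed extra servers, if any, and let $B$ be their total capacity. All weights are $1$. Play as follows against any deterministic algorithm.

> **Phase 1.** While some $d$ of the $M$ servers have the same state $(\ell,n)$ with $n\ge1$, send a request adjacent to exactly those $d$ servers.
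>
> **Phase 2.** For every server $s$, including the extra ones, send $n_s$ requests adjacent to $s$ alone.

Phase 1 ends because each request decreases $\sum_s n_s$. The final graph is a $(k,d)$-graph.

The $d$ neighbors of a Phase 1 request have the same priority $p$, and at most one of them receives it. By (1),
$$\Delta\Phi\ \le\ p-d\cdot\frac pd\ =\ 0.$$

Consider the $M$ servers at the end of Phase 1. Those with $n_s=0$ have $\ell_s=F_s$ and get no further requests. Forecasts are nonnegative, so the total final load of these servers is at most $\Phi\le Mb\,c(b)$.

There are $(b+1)kb$ states with $n\ge1$, and each holds at most $d-1$ of the $M$ servers. So at most $K=(d-1)(b+1)kb$ of them have $n_s\ge1$. Hence

$$\mathrm{ALG}\ \le\ Mb\,c(b)+Kb+B .$$

Offline, every server can be filled. Indeed, any set $T$ of servers has at least $k\sum_{s\in T}b_s$ incident edges. It therefore has at least $\frac kd\sum_{s\in T}b_s\ge\sum_{s\in T}b_s$ neighboring requests. This is Hall's condition for the graph in which each server $s$ is replaced by $b_s$ copies. Thus $\mathrm{OPT}=Mb+B$, and

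$$\frac{\mathrm{ALG}}{\mathrm{OPT}}\ \le\ c(b)+\frac{Kb+B}{Mb}.$$

Since $K$ and $B$ do not depend on $M$, letting $M\to\infty$ proves (b). ∎

## 5. Dependence on the capacity: proof of (c)

**Monotonicity.** We use the standard leave-one-out argument for sample means. Let $Y_1,\dots,Y_{b+1}$ be independent copies of $X_k$. Let $A$ be their average, and let $A_j$ be the average of the $b$ variables other than $Y_j$. Then
$$c(b+1)=\mathbb E\min(1,A),\qquad c(b)=\mathbb E\min(1,A_j)\quad\text{for every }j.$$
Since $A$ is the average of the $A_j$ and $x\mapsto\min(1,x)$ is concave,

$$\min(1,A)\ \ge\ \frac1{b+1}\sum_{j=1}^{b+1}\min(1,A_j).\tag{2}$$

Taking expectations gives $c(b+1)\ge c(b)$.

If $k\ge2$, then with positive probability $Y_1=2$, $Y_2=0$, and every other $Y_j$ equals $1$. In that case $A=1$ and $A_1=(b-1)/b<1$, so (2) is strict. Hence $c(b+1)>c(b)$.

**Convergence.** Clearly $c(b)\le1$. Let $k\ge d$, and let $X_{db}\le X_{kb}$ count the heads among the first $db$ tosses. This variable has mean $b$ and variance $b(1-1/d)\le b$. Therefore

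$$b\,(1-c(b))\ \le\ \mathbb E\max(0,\,b-X_{db})\ =\ \tfrac12\,\mathbb E\,|X_{db}-b|\ \le\ \tfrac12\sqrt b .$$

The equality holds because $X_{db}-b$ has mean zero, and the last step is the Cauchy–Schwarz inequality. ∎

## 6. WeightedAssignment: proof of (d)

Parts (a)–(c) already determine the optimal ratio. It remains to check that the guarantee applies to the specific algorithm of [1].

That algorithm uses, for each capacity $b$, a table $V(\ell,\delta)$ indexed by load $\ell$ and current degree $\delta\ge\ell$. The table and a constant $\gamma>0$ are defined by three conditions.

1. $V(\ell,\delta)=1$ if $\ell=b$ or $\delta\ge kb$.
2. For $\ell<b$ and $\delta<kb$,
$$\big[V(\ell+1,\delta+1)-V(\ell,\delta)\big]+(d-1)\big[V(\ell,\delta+1)-V(\ell,\delta)\big]=\frac1{b\gamma}.$$
3. $V(0,0)=0$.

Let $V_s$ be the table for capacity $b_s$. In its most general form, WeightedAssignment assigns each request to a non-full neighbor that maximizes the score
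$$w_sb_s\big[V_s(\ell_s,\delta_s+1)-V_s(\ell_s,\delta_s)\big].$$

For a given $\gamma$, conditions 1 and 2 determine $V$ uniquely, by downward induction on $\delta$. We check that they are satisfied by

$$V(\ell,\delta)=1-\frac{F(\ell,n)-\ell}{b\gamma},\qquad n=\max(0,kb-\delta).$$

Condition 1 holds because $F(b,n)=b$ and $F(\ell,0)=\ell$. By (1), with $p=p(\ell,n)$, the two brackets in condition 2 are
$$\frac{1-(d-1)p/d}{b\gamma}\qquad\text{and}\qquad\frac{p/d}{b\gamma},$$
so condition 2 holds too. Condition 3 now says that $\gamma=c(b)$.

The score of $s$ is therefore $w_sp_s/(d\,c(b_s))$. This is also true when $n_s=0$, where both expressions vanish. So WeightedAssignment is exactly the rule of Section 3, run with the weights $w_s/c(b_s)$. Applying (a) with these weights, its final loads satisfy

$$\frac1{c(b_{\min})}\sum_s w_s\ell_s\ \ge\ \sum_s\frac{w_s}{c(b_s)}\,\ell_s\ \ge\ \sum_s w_sb_s\ \ge\ \mathrm{OPT}.$$

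This proves (d). ∎
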